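\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\inv}{^{-1}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[The Real Chevalley Involution: A Short Proof]{A Short Proof of Adams's Theorem on the Real Chevalley Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

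\begin{abstract}
Adams proved that a connected reductive group $G$ over $\R$ has an involution which acts by inversion on a fundamental Cartan subgroup, that it is unique up to conjugation by $G(\R)$, and that it sends each semisimple element of $G(\R)$ to a $G(\R)$-conjugate of its inverse. We give a short proof. The involution is obtained by exchanging a pinning with its complex conjugate, and the conjugating element is read off from the big cell of a Levi subgroup. This replaces a normal form for Cartan involutions and an induction over Cayley transforms. We also determine what happens if the involution is not assumed to be algebraic.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:introduction}

Let $G$ be a connected, reductive complex algebraic group. Say that an automorphism $C$ \emph{inverts} a subgroup $H$ if $C(h)=h\inv$ for every $h\in H$. A Chevalley involution of $G$ is an involution which inverts a Cartan subgroup, that is, a maximal torus. All Cartan subgroups of $G$ are conjugate, so $C(g)$ is then conjugate to $g\inv$ whenever $g$ is semisimple.

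This note concerns the analogous statement for a real form $G(\R)$, where there are usually several conjugacy classes of Cartan subgroups. The terminology follows \cite{adams}.

\begin{definition}
Let $G$ be defined over $\R$, with complex conjugation $\sigma$, so that $G(\R)=G^\sigma$.
\begin{enumerate}[(1)]
\item An algebraic subgroup of $G$ is \emph{rational} if it is $\sigma$-stable. An automorphism of $G$ is \emph{rational} if it commutes with $\sigma$.
\item A rational Cartan subgroup $H$, or its group of real points $H(\R)$, is \emph{fundamental} if its split rank is as small as possible.
\item An involution $C$ of $G(\R)$ is \emph{dualizing} if $C(g)$ and $g\inv$ are conjugate in $G(\R)$ for all semisimple $g\in G(\R)$.
\end{enumerate}
\end{definition}

\begin{theorem}[{Adams \cite[Theorem 1.2]{adams}}]
\label{t:main}
Let $G$ be a connected reductive group defined over $\R$.
\begin{enumerate}[(1)]
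\item Some involution of $G(\R)$ inverts a fundamental Cartan subgroup.
\item Every involution as in (1) extends to a rational Chevalley involution of $G$, and is dualizing.
\item The involutions as in (1) are all conjugate under inner automorphisms of $G(\R)$.
\end{enumerate}
\end{theorem}

Here involutions of $G(\R)$ are algebraic, that is, given by polynomial maps. This convention is implicit in \cite{adams}, where they are complexified, and explicit in \cite{hansun}. It is also necessary: for involutions of the Lie group $GL(2,\R)$, parts (2) and (3) are false (Example \ref{e:gl2}). In Section \ref{s:abstract} we describe all automorphisms of the abstract group $G(\R)$ which invert a fundamental Cartan subgroup. This shows exactly when the convention can be dropped.

The semisimple, simply connected case of the theorem goes back to Vogan \cite[Chapter I, Section 7]{bw}, and Adams notes that for simple groups it can be extracted from Helminck's classification \cite{helminck}. The proof in \cite{adams} passes from $\sigma$ to a Cartan involution $\theta$, conjugates $\theta$ into a normal form relative to a pinning, and checks that $\theta$, the compact conjugation and the pinned Chevalley involution commute. The dualizing property is then proved by induction, using the theorem that Cayley transforms lead from the fundamental Cartan subgroup to all the others. Prasad \cite[Proposition 4]{prasad} gave another proof of existence, which starts from quasi-split groups and passes to their inner forms. Han and Sun \cite{hansun} extended the dualizing property to all elements of $G(\R)$, taking Theorem \ref{t:main} as their starting point.

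\medskip

The proof given here works with $\sigma$ alone. For a fundamental Cartan subgroup $H$ there is a set of simple roots which $\sigma$ sends to its negative. Let $X$ be \emph{any} sum of nonzero root vectors, one for each simple root, and let $C$ be the automorphism which inverts $H$ and satisfies
\[
C(X)=\sigma(X).
\]
Since $C^2=1$, the automorphism $\sigma C\sigma$ has the same description, so $C$ is rational.

Given any other rational Cartan subgroup $S$, we conjugate its compact part into $H$ and pass to the centralizer $L$ of that compact part. Conjugacy of Cartan subgroups in the complex group $L$ gives an element $x$ with $C(s)=xs\inv x\inv$ for all $s\in S$. Uniqueness of coordinates on the big cell of $L$ shows that $x$ can be taken real. Thus $S$ is handled in one step.

The proof of (3) in \cite{adams} is already short, and we keep it with a small change. Sections \ref{s:complex} and \ref{s:cartan} contain standard material only. The theorem is proved in Section \ref{s:real}.

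\section{Complex Groups}
\label{s:complex}

Write $Z$ for the center of $G$, $\g$ for its Lie algebra, and $\inn(g)$ for conjugation by $g$. An automorphism of $G$ and its differential are denoted by the same letter. Roots are regarded as characters or as linear forms, as convenient.

Let $H$ be a Cartan subgroup, with Lie algebra $\h$ and root spaces $\g_\alpha$, and let $\Pi$ be a set of simple roots. Recall that $H$ is its own centralizer, that the simple roots identify $H/Z$ with $(\C^*)^\Pi$, and that the centralizer of any torus is connected and reductive. We quote two further facts.

\begin{enumerate}
\item[(A)] \emph{The isomorphism theorem} \cite[Theorem 9.6.2]{springer}, for the automorphism $-1$ of the root datum. There is an automorphism $C_0$ of $G$ inverting $H$, and the automorphisms inverting $H$ are the maps $C_0\circ\inn(t)$ with $t\in H$.
\item[(B)] \emph{The big cell} \cite[Section 28.5]{humphreys}. Let $U$ and $U^-$ be generated by the positive and the negative root subgroups. Multiplication $U^-\times U\times H\to G$ is injective, with Zariski open image.
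\end{enumerate}

By a \emph{$\Pi$-vector} we mean a sum $X=\sum_{\alpha\in\Pi}X_\alpha$ with $0\ne X_\alpha\in\g_\alpha$. This is a way of recording a pinning. An automorphism inverting $H$ takes $\g_\alpha$ to $\g_{-\alpha}$, and so takes $\Pi$-vectors to $(-\Pi)$-vectors. For the next lemma compare \cite[Section 2]{av}.

\begin{lemma}
\label{l:complex}
Let $X$ be a $\Pi$-vector.
\begin{enumerate}[(a)]
\item For each $(-\Pi)$-vector $Y$, exactly one automorphism of $G$ inverts $H$ and takes $X$ to $Y$.
\item Every automorphism $C$ of $G$ which inverts $H$ satisfies $C^2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H/Z$ acts simply transitively on $\Pi$-vectors, so (a) follows from (A).

For (b), let $\alpha\in\Pi$ and write $C^2X_\alpha=cX_\alpha$. Then $C$ multiplies $[X_\alpha,CX_\alpha]$ by $-c$. This bracket is a nonzero element of $\h$, so $c=1$. Hence $CX=C\inv X$, and $C=C\inv$ by (a).
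\end{proof}

\section{Real Cartan Subgroups}
\label{s:cartan}

From here on $G$ is defined over $\R$. A \emph{compact torus} is a compact, connected, abelian subgroup of $G(\R)$. The subscript $0$ denotes an identity component. We use the following facts.

\begin{enumerate}
\item[(C)] If $L$ is a connected rational subgroup, then $L(\R)_0$ is Zariski dense in $L$. Indeed, its Lie algebra spans $\Lie L$ over $\C$.
\item[(D)] Each semisimple element of $G(\R)$, and each compact torus, lies in a rational Cartan subgroup. One takes a rational maximal torus in the identity component of its centralizer, which exists by \cite[Theorem 18.2]{borel}.
\item[(E)] The maximal compact tori of $G(\R)$ are conjugate. This is the conjugacy of maximal compact subgroups \cite[Chapter XV, Theorem 3.1]{hochschild}, combined with the conjugacy of maximal tori in a compact Lie group.
\end{enumerate}

Let $S$ be a rational Cartan subgroup. Then $\Lie S(\R)=\mathfrak t\oplus\mathfrak a$, where the differentials of the characters of $S$ are imaginary on $\mathfrak t$ and real on $\mathfrak a$. The split rank of $S$ is $\dim\mathfrak a$, and $T_S=\exp\mathfrak t$ is the largest compact torus in $S(\R)$.

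For a root $\alpha$ of $S$, define the root $\bar\alpha$ by $\sigma(\g_\alpha)=\g_{\bar\alpha}$. It agrees with $-\alpha$ on $\mathfrak t$ and with $\alpha$ on $\mathfrak a$. We call $\alpha$ \emph{real} if $\bar\alpha=\alpha$, or equivalently $\alpha(\mathfrak t)=0$. Thus
\begin{equation}
\label{e:real}
\text{the roots of $S$ in $\Cent_G(T_S)$ are exactly the real roots.}
\end{equation}

The next lemma is well known; see for instance \cite[Section 2.2]{shelstad} for (b). We include a proof to show that it needs only (D) and (E).

\begin{lemma}
\label{l:fundamental}
Let $H$ be a fundamental Cartan subgroup.
\begin{enumerate}[(a)]
\item Every compact torus is $G(\R)$-conjugate to a subgroup of $H$.
\item There is a set $\Pi$ of simple roots of $H$ with $\overline\Pi=-\Pi$.
\item Every fundamental Cartan subgroup is $G(\R)$-conjugate to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (D), $T_H$ has the largest dimension of any compact torus. So it is maximal, and (E) gives (a).

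Suppose $H$ had a real root $\alpha$. Choosing $\sigma$-fixed vectors in $\g_{\pm\alpha}$, suitably scaled, gives a rational homomorphism $SL(2,\C)\to\Cent_G(T_H)$. The image of $SO(2)$ is a circle which commutes with $T_H$ and does not lie in $H$. This contradicts maximality.

So no root vanishes on $\Lie T_H$, and we may choose $Y\in\Lie T_H$ on which all roots are nonzero. Call $\alpha$ positive if $\alpha(Y)/i>0$. Since $\bar\alpha(Y)=-\alpha(Y)$, this gives (b). Finally $H=\Cent_G(T_H)$ by \eqref{e:real}, so (c) follows from (E).
\end{proof}

\section{Real Chevalley Involutions}
\label{s:real}

Fix a fundamental Cartan subgroup $H$, and simple roots $\Pi$ with $\overline\Pi=-\Pi$. We treat existence, the dualizing property and uniqueness in turn.

\begin{lemma}
\label{l:existence}
There is a rational involution of $G$ which inverts $H$.
\end{lemma}

\begin{proof}
Let $X$ be any $\Pi$-vector. Then $\sigma X$ is a $(-\Pi)$-vector. By Lemma \ref{l:complex} there is a unique automorphism $C$ which inverts $H$ and takes $X$ to $\sigma X$, and $C^2=1$. The algebraic automorphism $\sigma C\sigma$ also inverts $H$, and
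\[
\sigma C\sigma X=\sigma C^2X=\sigma X.
\]
Therefore $\sigma C\sigma=C$.
\end{proof}

\begin{example}
Let $G(\R)=U(p,q)$, so $\sigma(g)=J\,{}^t\bar g\inv J$ with $J=\diag(I_p,-I_q)$. Take $H$ diagonal, and let $X$ be the standard nilpotent Jordan block of size $p+q$. The construction gives $C(g)=J\,{}^tg\inv J$, which restricts to $g\mapsto\bar g$ on $U(p,q)$.
\end{example}

Next we see how such an involution acts on the other Cartan subgroups.

\begin{lemma}
\label{l:dualizing}
Let $C$ be a rational automorphism of $G$ inverting $H$, and let $S$ be a rational Cartan subgroup. There is an element $x\in G(\R)$ such that
\begin{equation}
\label{e:x}
C(s)=xs\inv x\inv\quad\text{for all }s\in S.
\end{equation}
\end{lemma}

\begin{proof}
If $x$ works for $S$ and $g\in G(\R)$, then $C(g)xg\inv$ works for $gSg\inv$. So by Lemma \ref{l:fundamental}(a) we may assume $T_S\subset H$. The group $L=\Cent_G(T_S)$ is connected, reductive and rational, and contains both $H$ and $S$. It is $C$-stable, because $C$ inverts $T_S$.

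Choose $y\in L$ with $S=yHy\inv$. For $s=yhy\inv$ we have $C(s)=C(y)h\inv C(y)\inv$, so the element $x=C(y)y\inv$ of $L$ satisfies \eqref{e:x}. Since $S$ is its own centralizer, the set of all solutions of \eqref{e:x} in $G$ is the coset $xS$. This coset is $\sigma$-stable, because $C$ and $S$ are rational. We have to find a real point in it.

Apply (B) to $L$ and $S$. By \eqref{e:real}, the resulting subgroups $U$ and $U^-$ of $L$ are $\sigma$-stable. By (C) there is an element $g\in L(\R)$ such that $gx$ lies in the open set $U^-US$. Write
\[
gxS=vuS\qquad(v\in U^-,\ u\in U).
\]
The left side is $\sigma$-stable, so $\sigma(v)\sigma(u)\in vuS$. The injectivity in (B) forces $\sigma(v)=v$ and $\sigma(u)=u$. Hence $g\inv vu$ is a real point of $xS$.
\end{proof}

\begin{remark}
Passing to the centralizer of $T_S$ is a classical device in the study of real Cartan subgroups. The last paragraph of the proof is the usual argument for lifting rational points from a flag variety (compare \cite[Proposition 20.5]{borel}), applied to $L/S$.
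\end{remark}

It remains to prove uniqueness.

\begin{lemma}
\label{l:uniqueness}
Any two rational automorphisms $C,C'$ of $G$ inverting $H$ are conjugate by $\inn(h)$ for some $h\in H(\R)$.
\end{lemma}

\begin{proof}
By (A), $C'=C\circ\inn(t)$ with $t\in H$. Since $\inn(t)$ is rational, the image of $t$ in $H/Z$ is fixed by $\sigma$.

The map $\alpha\mapsto\alpha'=-\bar\alpha$ is an involution of $\Pi$. In the coordinates $z_\alpha$ $(\alpha\in\Pi)$ given by the simple roots, $(H/Z)^\sigma$ is defined by the equations $z_\alpha\overline{z_{\alpha'}}=1$. It is a product of circles (for $\alpha=\alpha'$) and copies of $\C^*$ (for pairs $\alpha\ne\alpha'$), so its exponential map is onto. Its Lie algebra is the image of $\h^\sigma$. Thus $t\in\exp(Y)Z$ for some $Y\in\h^\sigma$. With $h=\exp(Y/2)\in H(\R)$ we get
\[
\inn(h\inv)\circ C\circ\inn(h)=C\circ\inn(h^2)=C'.\qedhere
\]
\end{proof}

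\begin{remark}
This is the argument of \cite[Lemmas 3.4 and 3.5]{adams}. We have spelled out the connectedness of $(H/Z)^\sigma$, and taken the square root in the Lie algebra, since $H(\R)$ itself can be disconnected.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (1) follows from Lemma \ref{l:existence} by restriction to $G(\R)$.

By (C), an algebraic involution of $G(\R)$ extends to a rational involution of $G$. If it inverts $H(\R)$, then the extension inverts $H$, again by (C), and so is a Chevalley involution. It is dualizing by Lemma \ref{l:dualizing} and (D). This proves (2).

Given two such involutions, Lemma \ref{l:fundamental}(c) lets us conjugate one of them by $G(\R)$ so that both invert the same $H$. Then (3) follows from Lemma \ref{l:uniqueness}.
\end{proof}

\section{Involutions which are not algebraic}
\label{s:abstract}

This section is not needed for Theorem \ref{t:main}. It explains the convention that involutions are algebraic, starting with an example.

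\begin{example}
\label{e:gl2}
Let $G(\R)=GL(2,\R)$, with fundamental Cartan subgroup $\R_{>0}\cdot SO(2)$, and let $d=\diag(1,-1)$. Both
\[
C(g)=\frac{dgd\inv}{\det g}\qquad\text{and}\qquad\tau(g)=\frac{dgd\inv}{|\det g|}
\]
are involutions of the Lie group $G(\R)$ which invert this subgroup. For $g=\diag(2,-1)$, the traces of $\tau(g)$ and $g\inv$ are $\frac12$ and $-\frac12$. So $\tau$ is not dualizing. Consequently it is neither algebraic nor conjugate to $C$ by an inner automorphism.
\end{example}

A central twist of this kind is the only thing that can happen.

\begin{proposition}
\label{p:abstract}
Let $H$ be a fundamental Cartan subgroup. The automorphisms of the abstract group $G(\R)$ which invert $H(\R)$ are exactly the maps
\[
\tau(g)=\chi(g)C(g),
\]
where $C$ is a rational involution of $G$ inverting $H$, and $\chi:G(\R)\to Z(\R)$ is a homomorphism which is trivial on $H(\R)G(\R)_0$. Each of them is an involution, and it is algebraic if and only if $\chi=1$.
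\end{proposition}

\begin{proof}
Suppose $\tau$ is an automorphism inverting $H(\R)$. We first show that it is smooth, using products of conjugates in the spirit of \cite{vdw}. The subspaces $\Ad(g)\h^\sigma$, for $g\in G(\R)$, span an ideal of $\g^\sigma$. Its complexification contains $\h$, and hence every root space, so the ideal is all of $\g^\sigma$. Thus for suitable $g_1,\dots,g_n\in G(\R)$ the map
\[
m:H(\R)^n\to G(\R),\qquad m(h_1,\dots,h_n)=\prod_i g_ih_ig_i\inv
\]
is a submersion at the identity. The composite $\tau\circ m$ is given by $\prod_i\tau(g_i)h_i\inv\tau(g_i)\inv$, which is smooth. So $\tau$ is smooth near the identity, and hence everywhere. The same applies to $\tau\inv$.

The complexified differential $d\tau$ is an automorphism of $\g$ which commutes with $\sigma$ and is $-1$ on $\h$. Fix a $\Pi$-vector $X$. By Lemma \ref{l:complex} there is an involution $C$ of $G$ inverting $H$ with $CX=d\tau(X)$. Then $C\circ d\tau$ is trivial on $\h$, and on $\g_\alpha$ for $\alpha\in\Pi$. It is also trivial on $\g_{-\alpha}$, because $0\ne[\g_\alpha,\g_{-\alpha}]\subset\h$. These spaces generate $\g$, so $d\tau=C$ on $\g$.

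It follows that $C$ is rational, that $\tau=C$ on $G(\R)_0$, and that $\Ad(\tau(g))=\Ad(C(g))$ for all $g\in G(\R)$. So $\chi(g)=\tau(g)C(g)\inv$ lies in $Z(\R)$, and $\chi$ is a homomorphism of the required kind.

Conversely, let $C$ and $\chi$ be given. Then $\tau$ is a homomorphism which inverts $H(\R)$, and in particular $Z(\R)$. Hence $\tau^2(g)=\chi(g)\inv\chi(C(g))g$, and we must check that $\chi\circ C=\chi$. Unipotent elements lie in $G(\R)_0$. By the Jordan decomposition and (D), it is therefore enough to consider $s\in S(\R)$, with $S$ a rational Cartan subgroup. Lemma \ref{l:dualizing} gives $\chi(C(s))=\chi(s)\inv$. This equals $\chi(s)$, because $s^2$ lies in the connected subgroup $\{z\sigma(z)\mid z\in S\}$ of $G(\R)$.

Finally, $\tau$ and $C$ agree on $G(\R)_0$. By (C), if $\tau$ is algebraic then $\tau=C$.
\end{proof}

Thus Theorem \ref{t:main} holds for all involutions of the abstract group $G(\R)$ if and only if every homomorphism $G(\R)\to Z(\R)$ which is trivial on $H(\R)G(\R)_0$ is trivial. This is the case, for example, if $G(\R)$ is connected or $G$ is adjoint.

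\end{document}
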